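\documentclass[aps,pra,preprint,showpacs]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Coulomb corrections to the rate and polarization of electron-positron pairs created by a nucleus in a strong laser field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tunneling $e^+e^-$ production by a nucleus in an intense laser wave is investigated to all orders in the nuclear coupling $Z\alpha$. In the leading quasiclassical approximation the production amplitude is shown to be proportional to the Mott scattering amplitude continued to zero energy, and this continuation is found explicitly. The tunneling exponent and the momentum distribution keep their Born form, whereas the rate and the spin state of the pair change strongly. The polarization of each particle, which in the Born approximation vanishes together with the laser field, tends to a finite limit. This limit is $2.16\,Z\alpha$ for light nuclei and about $0.9$ for lead, for which the rate is $4.4$ times the Born rate.
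\end{abstract}

\pacs{12.20.Ds, 42.62.-b}

\maketitle

\section{Introduction}
A nucleus exposed to an intense electromagnetic wave converts laser photons into electron-positron pairs. The theory of this nonlinear Bethe-Heitler process goes back to Refs.~\cite{Yakovlev,Ritus}. The process is governed by the parameters $\xi=|e|E/m\omega$ and $\chi=|e|E/m^2$, where $E$ and $\omega$ are the laser field strength and frequency in the nuclear rest frame, $e<0$ and $m$ are the electron charge and mass, and $\hbar=c=1$. For $\xi\gg1$ and $\chi\ll1$ the pair is created by tunneling. In a circularly polarized wave the rate is then \cite{Yakovlev,Milstein,Kuchiev}
\begin{equation}\label{WB}
\dot W_B=\frac{(Z\alpha)^2m}{2\sqrt\pi}\left(\frac{\chi}{2\sqrt3}\right)^{5/2}\exp\left(-\frac{2\sqrt3}{\chi}\right),
\end{equation}
where $Z$ is the nuclear charge number and $\alpha=e^2$. Later studies have related the process to trident production \cite{Torgrimsson} and to forthcoming Breit-Wheeler experiments \cite{Remme26}.

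The helicities of the particles were analyzed in Ref.~\cite{Mueller}. Di Piazza, Milstein and M\"uller \cite{DMM} calculated the polarization vector. For a wave of helicity $\mu=\pm1$ and $1/\xi\ll\chi\ll1$ they found, for either particle,
\begin{equation}\label{zetaB}
\bm\zeta_f=-\mu\left[\frac{\chi}{\sqrt2}+\sqrt6\,\frac{(p_\perp-m\xi)^2}{m^2}\right]\frac{\bm p_\perp}{p_\perp},
\end{equation}
where $\bm p_\perp$ is the momentum transverse to the wave. Typically $(p_\perp-m\xi)^2\sim m^2\chi$, so this polarization is of order $\chi$.

All of these results are of first order in the Coulomb field, although $Z\alpha\approx0.6$ for the lead ions of the Large Hadron Collider (LHC). Approximate Coulomb factors have been introduced for pair creation assisted by an x-ray photon \cite{Hafizi} and for the bound-free channel \cite{Remme25}. When both particles emerge free, however, the nucleus absorbs a momentum of order $m$ within a Compton wavelength, and its field cannot be treated quasiclassically there. To our knowledge, the Coulomb corrections to Eqs.~(\ref{WB}) and (\ref{zetaB}) have not been obtained.

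Here we derive the rate and the joint spin state of the pair to all orders in $Z\alpha$, in the same domain $1/\xi\ll\chi\ll1$. We find the leading small-$\chi$ asymptotics of each order of the Coulomb perturbation series and sum these terms exactly. The sum converges for $Z\alpha<1$. The polarization turns out to be of order $\chi^0$, so that Eq.~(\ref{zetaB}) is the leading term only if $Z\alpha\ll\chi$.

Several ingredients of the calculation are known from other problems. The static tunneling picture of pair creation in crossed fields was developed in Ref.~\cite{Woellert}. The Coulomb factor along a complex trajectory is familiar from relativistic ionization \cite{PMK}, and scattering under a barrier from tunneling through disordered media \cite{LK}. Spin entanglement of laser-produced pairs has been studied for the Breit-Wheeler process in Ref.~\cite{Tang}.

In section II we write the amplitude as a series in the Coulomb field. In section III we reduce it to a scattering amplitude at zero energy, which is calculated in section IV. The rate and the polarization follow in section V, and section VI summarizes the results.

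\section{General discussion}
We take the nucleus to be pointlike and at rest, neglect radiative corrections, and put $m=1$ and $\nu=Z\alpha$. The pair is formed in a region of size $1/\chi$, across which the laser phase changes by $\sim1/\xi$. The tunneling exponent is of order $1/\chi$, so for $\xi\chi\gg1$ the wave can be replaced in this region by a constant crossed field \cite{Ritus}. We choose the axes such that the wave travels along $z$, with $e\bm E=\chi\bm e_x$ and $e\bm B=\chi\bm e_y$. In the gauge $eA^0=eA_z=-\chi x$ the Hamiltonian is static:
\begin{equation}
H=H_0+V,\qquad H_0=\bm\alpha\bm p+\beta-\chi x(1-\alpha_z),\qquad V=-\frac{\nu}{r}.
\end{equation}

The eigenstates of $H_0$ carry an energy $\mathcal E$ and a momentum $\bm k=(k_y,k_z)$. We introduce
\begin{eqnarray}\label{kappa}
&&\ell=\mathcal E-k_z,\qquad \epsilon=\mathcal E+\chi x,\qquad D=-i\alpha_x\partial_x+\alpha_yk_y+\beta,\nonumber\\
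&&\kappa^2(x,\bm k)=1+k_y^2+\ell^2-2\ell\epsilon=1-\epsilon^2+k_y^2+(\epsilon-\ell)^2.
\end{eqnarray}
Here $\epsilon$ is the local kinetic energy, including the rest mass, and $\ell$ is the light-front momentum. Since $H_0-\mathcal E=D+\alpha_z(\epsilon-\ell)-\epsilon$, eliminating the components with $\alpha_z=1$ leaves the equation $f''=\kappa^2f$. The $x$-dependent parts of the eigenstates are therefore
\begin{equation}\label{psi}
\psi_\lambda(x)=\frac{(\ell+D)f(x)}{\sqrt{2|\ell|}}\,w_\lambda,\qquad
f=\frac{2\sqrt\pi}{(2\chi|\ell|)^{1/6}}\,\mathrm{Ai}\!\left(\frac{\kappa^2}{(2\chi|\ell|)^{2/3}}\right).
\end{equation}
They are normalized to $2\pi\delta(\mathcal E-\mathcal E')$, and under the barrier $f\approx\kappa^{-1/2}\exp(-\kappa^3/3\chi|\ell|)$. In the standard representation the constant spinors are
\begin{equation}\label{w}
w_\lambda=\frac1{\sqrt2}\begin{pmatrix}v_\lambda\\-\sigma_zv_\lambda\end{pmatrix},\qquad \sigma_yv_\lambda=\lambda v_\lambda,\qquad\lambda=\pm1.
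\end{equation}
They obey $\alpha_zw_\lambda=-w_\lambda$, $\beta\Sigma_yw_\lambda=\lambda w_\lambda$ and $\beta\alpha_xw_\lambda=i\lambda w_\lambda$.

States with $\ell>0$ are electrons, which move to the right of the barrier. States with $\ell<0$ belong to the Dirac sea on its left. For $k_y=0$ the electron has rest-frame spin projection $\lambda/2$ on the $y$ axis. A sea state has $\beta=-1$ and $\Sigma_y=-\lambda$ in its rest frame, so the corresponding positron also has projection $\lambda/2$.

The same elimination gives the Feynman Green function $G=(\mathcal E-H_0)^{-1}$,
\begin{equation}\label{G}
G=-\frac{1}{2\ell}\left[(\ell+D)(1-\alpha_z)\,g\,(\ell+D)-(1+\alpha_z)\right],\qquad g=\frac{1}{-\partial_x^2+\kappa^2-i0},
\end{equation}
in which the pole at $\ell=0$ cancels. The kernel of $g$ is $f^{\rm out}f/2$. The function $f^{\rm out}$ follows from $f$ by the replacement $2\,\mathrm{Ai}\to\mathrm{Bi}+i\,\mathrm{Ai}$ and is taken at the point with the smaller $\kappa^2$. Under the barrier $f^{\rm out}(x)f(x)\approx1/\kappa$.

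Pair creation is a transition at fixed $\mathcal E$ from a sea state $\psi'$, with quantum numbers $\bm k'$, $\lambda'$ and $\ell'<0$, to an electron state $\psi$. Its rate is
\begin{equation}\label{rate}
d\dot W=|M|^2\,\frac{d\mathcal E\,d^2k\,d^2k'}{(2\pi)^5},\qquad M=\sum_{n=1}^\infty M_n,
\end{equation}
with
\begin{eqnarray}\label{Mn}
&&M_n=\int\prod_{j=1}^ndx_j\prod_{j=1}^{n-1}\frac{d^2k_j}{(2\pi)^2}\,
\psi^\dagger(x_n)V_nG(x_n,x_{n-1};\bm k_{n-1})\cdots G(x_2,x_1;\bm k_1)V_1\psi'(x_1),\nonumber\\
&&V_j=-\frac{2\pi\nu}{q_j}\,\mathrm e^{-q_j|x_j|},\qquad q_j=|\bm k_j-\bm k_{j-1}|,\qquad \bm k_0=\bm k',\quad\bm k_n=\bm k.
\end{eqnarray}
Here the potential has been Fourier transformed in $y$ and $z$ only. As we show next, in this representation the exponential smallness of the amplitude is already contained in the modulus of the integrand.

\section{Quasiclassical limit}
Apart from pre-exponential factors, the integrand in Eq.~(\ref{Mn}) is bounded by $\mathrm e^{-S}$, where
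\begin{equation}\label{S}
S=\sum_{j=0}^n\left|\int_{x_j}^{x_{j+1}}\!dx\,\mathrm{Re}\,\kappa(x,\bm k_j)\right|+\sum_{j=1}^nq_j|x_j|,\qquad x_0=-\infty,\quad x_{n+1}=\infty.
\end{equation}
For a single vertex at $x=0$ this is the Born exponent
\begin{equation}\label{S0}
S_0=\frac{\kappa^3(0,\bm k)}{3\chi\ell}+\frac{\kappa^3(0,\bm k')}{3\chi|\ell'|}.
\end{equation}
We first prove that additional vertices cannot lower the minimum of $S$.

The integration variables define a path which runs from $x=-\infty$ to $x=\infty$, may reverse its direction, and jumps in $\bm k$ at the vertices. For $x>0$, let $\bm k(x)$ be the momentum at the last passage through $x$, and let $\Delta(x)=\sum_{x_j>x}q_j$. All vertices after this passage lie to the right of $x$. Hence $|\bm k(x)-\bm k(x')|\le\Delta(x)$ for $x'>x$. Treating $x<0$ in the same way, with first passages, we have
\begin{equation}
S=S_++S_-+S_r,\qquad S_+=\int_0^\infty dx\,[\mathrm{Re}\,\kappa(x,\bm k(x))+\Delta(x)],
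\end{equation}
where $S_r\ge0$ is the integral of $\mathrm{Re}\,\kappa$ over all the other passages.

Let $|\mathcal E|<1$. Among the values of $\bm k(x)$ in the region $\epsilon>1$, denote by $\bar{\bm k}$ one with the largest $\ell$, and call this value $\bar\ell$. It is positive because the final $\ell$ is positive. For $\ell\le1<\epsilon$ the quantity $\kappa^2$ decreases with $\ell$. If $\bar\ell<1$, the integral $\int_1^\infty d\epsilon\,\mathrm{Re}\,\kappa$ is therefore at least $(1-\bar\ell)^3/3\bar\ell$. For $|\epsilon|<1$, the last form of Eq.~(\ref{kappa}) shows that $\kappa$ is convex in $\bm k$ and that $|\nabla_{\bm k}\kappa|<1$. In this region
\[
\kappa(x,\bm k(x))\ge\kappa(x,\bar{\bm k})-L\Delta(x),\qquad L=|\nabla_{\bm k}\kappa(x,\bar{\bm k})|<1.
\]
Setting $L=0$ for $\epsilon>1$, we obtain
\begin{equation}\label{bound}
\chi S_+\ge I+\int_{\mathcal E}^\infty d\epsilon\,(1-L)\Delta,\qquad
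I=\int_{\mathcal E}^1d\epsilon\,\kappa(x,\bar{\bm k})+\frac{[\max(1-\bar\ell,0)]^3}{3\bar\ell}.
\end{equation}

The function $I$ grows with $|\bar k_y|$, and it grows with $\bar\ell$ for $\bar\ell>1$. For $\bar k_y=0$ and $\bar\ell\le1$ it equals $(1+\bar\ell^2-2\bar\ell\mathcal E)^{3/2}/3\bar\ell$. Its unique minimum is thus at $\bar k_y=0$, $\bar\ell=\ell_0$, and has the value
\begin{equation}\label{s}
s(\mathcal E)=\frac{\sqrt3\,(1-\ell_0^2)^{3/2}}{\ell_0},\qquad \ell_0=\frac{\mathcal E+\sqrt{\mathcal E^2+8}}{4}.
\end{equation}
By symmetry $\chi S_-\ge s(-\mathcal E)$. The derivative $s'=-\sqrt{3(1-\ell_0^2)}$ increases with $\mathcal E$, so that
\[
\chi S\ge s(\mathcal E)+s(-\mathcal E)\ge2s(0)=\sqrt3.
\]
For $\mathcal E\le-1$ the same argument, restricted to $\epsilon>-1$, gives $\chi S\ge s(-1)=9/4$. The case $\mathcal E\ge1$ is its mirror image. In every order the minimum $S=\sqrt3/\chi$ is therefore reached only at
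\begin{equation}\label{center}
\mathcal E=0,\qquad k_y=k_y'=0,\qquad \ell=-\ell'=1/\sqrt2.
\end{equation}

At this point $L=|\epsilon-1/\sqrt2|/(3/2-\sqrt2\epsilon)^{1/2}$ for $\epsilon<1$. This function does not exceed $1/\sqrt3$ for $\epsilon\le1/\sqrt2$, and its integral from $0$ to $1$ is $1/3$. Its mean over any interval $[0,\epsilon]$ is thus at most $1/\sqrt3$. Since $\Delta$ is a sum of step functions and $1-1/\sqrt3>0.4$, Eq.~(\ref{bound}) gives, in a fixed neighborhood of the minimum,
\begin{equation}\label{bound2}
S\ge\frac{\sqrt3}{\chi}+0.4\sum_jq_j|x_j|+S_r.
\end{equation}
Equations (\ref{bound}) and (\ref{bound2}) determine the region that contributes as $\chi\to0$. The external variables are within $\sim\sqrt\chi$ of the point (\ref{center}), each vertex has $q_j\lesssim1/|x_j|$, and under the barrier the path turns back only over distances $\lesssim1/\kappa$.

We now choose a length $X$ with $1\ll X\ll\chi^{-1/2}$ and consider the vertices at $x>X$. Their momentum transfers are small and can be dropped from the spinors and the other slowly varying factors. Equation (\ref{G}) gives $G(x,x')=-\sum_\lambda\psi^{\rm out}_\lambda(x)\psi_\lambda^\dagger(x')$ for $x>x'$, where $\psi^{\rm out}$ is Eq.~(\ref{psi}) with $f\to f^{\rm out}$. Using $\ell^2+1+k_y^2-\kappa^2=2\ell\epsilon$, we find
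\begin{equation}
\psi^\dagger_\lambda(x)G(x,x')\approx-\frac{\epsilon(x)}{\kappa(x)}\,\psi^\dagger_\lambda(x').
\end{equation}
Such a vertex does not act on the spin.

In the exponent the transfer $\bm q$ must be kept. It shifts the momentum on the segment between $0$ and $x$, and so changes $S$ by $-\bm q\bm h(x)$, where $\bm h(x)=\int_0^xdx'\,\nabla_{\bm k}\kappa$. These changes are additive. Each transfer can therefore be integrated separately,
\begin{equation}
\int\frac{d^2q}{2\pi q}\,\mathrm e^{-qx+\bm q\bm h}=\frac{1}{\sqrt{x^2-\bm h^2}},
\end{equation}
and the sum over any number of ordered vertices exponentiates to
\begin{equation}\label{C}
C_+=\exp\left(\nu\int_X^\infty\frac{\epsilon\,dx}{\kappa\sqrt{x^2-\bm h^2}}\right).
\end{equation}
The omitted terms are those of order $q$ in the prefactors, those of order $q^2x$ in the exponent, and the reversed steps. Each contributes $\sim\int_X dx/x^2\sim1/X$. The layer of width $\chi^{-1/3}$ around the turning point, where the asymptotic form of $f$ fails, contributes $O(\chi^{1/3})$. Beyond that point $\kappa=-i|\kappa|$.

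At the point (\ref{center}) we have
\begin{equation}
\chi x=\epsilon=\frac{3/2-\kappa^2}{\sqrt2},\qquad h_y=0,\qquad \chi h_z=-\frac{\kappa}{3}\left(\frac32-\kappa^2\right).
\end{equation}
Thus $\bm h^2/x^2=2\kappa^2/9\le1/3$. The region beyond the turning point gives only the usual logarithmic Coulomb phase, and
\begin{equation}
\ln|C_+|=\nu\int_0^{\sqrt{3/2}}\frac{\sqrt2\,d\kappa}{\sqrt{1-2\kappa^2/9}}=3\nu\arcsin\frac1{\sqrt3}.
\end{equation}
This agrees with the Coulomb factor of Ref.~\cite{PMK} for a level of zero energy. The vertices at $x<-X$ give a factor $C_-$ of the same form, in which only the sign of $\epsilon$ is reversed. Consequently $|C_+C_-|=1$: the long-range attraction of the electron and the long-range repulsion of the positron cancel. Across the peak of the distribution $|C_+C_-|$ changes by $O(\sqrt\chi\ln\chi)$.

In the slab $|x|<X$ the laser field can be omitted, with an error $\sim\chi X^2$. There $G$ becomes the free Green function, while $\psi'$ and $\psi^\dagger$ become plane waves of zero energy with the complex momenta
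\begin{equation}\label{pp}
\bm p'=(i\kappa,0,b),\qquad \bm p=(i\kappa,0,-b),\qquad \kappa=\sqrt{1+b^2},\qquad b=1/\sqrt2.
\end{equation}
Their spinors are $u'=(-b+i\kappa\alpha_x+\beta)w_{\lambda'}$ and $\tilde u=w_\lambda^\dagger(b+i\kappa\alpha_x+\beta)$. For $X=\chi^{-1/3}$ all the errors listed above vanish as $\chi\to0$. Up to a spin-independent phase we arrive at
\begin{equation}\label{fact}
M=\frac{\mathrm e^{-S_0}}{\sqrt3}\,\lim_{X\to\infty}\tilde u\,T_X(\bm p,\bm p')\,u',
\end{equation}
where $T_X$ is the $T$ matrix, at $\mathcal E=0$ and without the laser field, of the Coulomb potential restricted to the slab.

\section{The Coulomb amplitude at zero energy}
To find the limit in Eq.~(\ref{fact}), we keep $b$ arbitrary and allow the energy to vary. In Eq.~(\ref{pp}) we then have $\kappa=\sqrt{b^2-p^2}$ with $p^2=\mathcal E^2-1$. For large real $\mathcal E$ the momenta are real and describe scattering by an angle $\theta$, with $\sin(\theta/2)=b/p$. We move $\mathcal E$ from there along a large arc to the positive imaginary axis, and then down this axis to zero. At the end of the path $p=i$ and $\sin(\theta/2)=-ib$.

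Everywhere on this path $\mathrm{Re}\sqrt{k^2-p^2}$ is nondecreasing in $|\bm k|$, and for $|\bm k|\le b$ its slope is uniformly smaller than unity. The argument leading to Eq.~(\ref{bound2}) then shows that the factors $\mathrm e^{-q_j|x_j|}$ control the growth of the external waves. Each order of $T_X$ is therefore analytic along the path.

The dependence on $X$ follows from Eq.~(\ref{C}) with $\epsilon=\mathcal E$ and $\kappa\sqrt{x^2-\bm h^2}=-ipx$. It is the factor $X^{2i\eta}$, where $\eta=\nu\mathcal E/p$. For real momenta this is the known infrared phase \cite{Dalitz,Weinberg}: the product $(2pR)^{-2i\eta}T_X$, with $R=Xp/p_x$, tends to the Mott amplitude. By analyticity it does so on the whole path. Since $\eta=0$ at $\mathcal E=0$, the limit in Eq.~(\ref{fact}) is the continued Mott amplitude itself.

For total angular momentum $n-1/2$ and orbital momentum $n-1$ (upper sign) or $n$ (lower sign), the Coulomb phase shifts are \cite{Mott,BLP}
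\begin{equation}
\mathrm e^{2i\delta_n^\pm}=\left(1\pm\frac{i\nu}{np}\right)c_n,\qquad
c_n=\frac{n\,\Gamma(\gamma_n-i\eta)}{\Gamma(\gamma_n+1+i\eta)}\,\mathrm e^{i\pi(n-\gamma_n)},\qquad\gamma_n=\sqrt{n^2-\nu^2}.
\end{equation}
For $\theta\ne0$ the scattering amplitude is $a_1+a_2(\bm\sigma\bm p)(\bm\sigma\bm p')/p^2$, where
\[
a_1\pm a_2=\frac1{2ip}\sum_{n=1}^\infty\left(\mathrm e^{2i\delta_n^+}\pm\mathrm e^{2i\delta_n^-}\right)(P_n'\mp P_{n-1}').
\]
Here $P_n=P_n(\cos\theta)$ are the Legendre polynomials, and the series are Abel summed. The same amplitude can be written as $-u^\dagger(T_0+\beta T_1)u'/4\pi$, with spinors normalized to $2\mathcal E$. Comparison gives $T_0+\mathcal ET_1=-2\pi(a_1-a_2)$ and $\mathcal ET_0+T_1=-2\pi(a_1+a_2)$. With the identity $(1-\cos\theta)(P_n'+P_{n-1}')=n(P_{n-1}-P_n)$ these relations become
\begin{equation}\label{T01}
T_0+\mathcal ET_1=-\frac{\pi\nu}{b^2}\,\mathcal F,\qquad
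\mathcal ET_0+T_1=-\frac{2\pi i}{p}\frac{\partial\mathcal F}{\partial\cos\theta},\qquad
\mathcal F=\sum_{n=1}^\infty c_n(P_{n-1}-P_n).
\end{equation}

At $\mathcal E=0$ we have $\cos\theta=1+2b^2$, so that $T_0=-\pi\nu\mathcal F/b^2$ and $T_1=-(\pi/2b)\,\partial_b\mathcal F$. The properties of $w_\lambda$ give $\tilde uu'=-2b^2\delta_{\lambda\lambda'}$ and $\tilde u\beta u'=-2\lambda b\kappa\,\delta_{\lambda\lambda'}$. Equation (\ref{fact}) now reads
\begin{equation}\label{M}
M=\frac{2\pi\nu}{\sqrt3}\,\mathrm e^{-S_0}\,(\mathcal F+\lambda\mathcal G)\,\delta_{\lambda\lambda'},\qquad
\mathcal G=\frac{\sqrt{1+b^2}}{2\nu}\,\frac{\partial\mathcal F}{\partial b}.
\end{equation}

The series for $\mathcal F$ diverges at the required value $\cos\theta=2$. To continue it, we use Mehler's formula
\[
P_n=\frac2\pi\int_0^\theta\frac{\cos[(n+1/2)\varphi]\,d\varphi}{\sqrt{2(\cos\varphi-\cos\theta)}}
\]
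and substitute $\sin(\varphi/2)=\sin(\theta/2)\sin\vartheta$. This yields
\begin{equation}\label{FK}
\mathcal F=\frac{2i}{\pi}\int_0^{\pi/2}d\vartheta\,K\tan\frac\varphi2,\qquad
K=\sum_{n=1}^\infty c_n\left(\mathrm e^{-in\varphi}-\mathrm e^{in\varphi}\right).
\end{equation}
On our path $\varphi$ lies in the fourth quadrant, where the first sum converges. The second has the Sommerfeld-Watson representation
\[
\sum_{n=1}^\infty c_n\mathrm e^{in\varphi}=\int\frac{dt\,c_t\,\mathrm e^{it\varphi}}{1-\mathrm e^{2\pi it}}.
\]
The contour comes from $-i\infty$, crosses the real axis between $\nu$ and $1$, and, once above the singularities of $c_t$, may be bent toward $\arg t=3\pi/4$. Since $c_t$ grows at most as a power, this integral is analytic in $\varphi$ and $\eta$ jointly along the whole path. We may therefore put $\eta=0$ first and continue in $\varphi$ afterwards.

For $\eta=0$ we have $c_n=(n/\gamma_n)\mathrm e^{i\pi(n-\gamma_n)}$. Consider the function
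\[
\Phi(t)=\frac{\pi t}{\gamma\sin\pi t}\,\mathrm e^{-i\pi\gamma+it\varphi},\qquad\gamma=t\sqrt{1-\nu^2/t^2},
\]
cut along $[-\nu,\nu]$. For $0<\varphi<2\pi$ it decreases as $\mathrm{Im}\,t\to\pm\infty$. Its residues at $t=n$ and $t=-n$ are $c_n\mathrm e^{in\varphi}$ and $c_n^*\mathrm e^{-in\varphi}$. Their total is minus the integral $\oint dt\,\Phi/2\pi i$ around the cut, whence
\[
K=2\sum_{n=1}^\infty(\mathrm{Re}\,c_n)\,\mathrm e^{-in\varphi}+\oint\frac{dt}{2\pi i}\,\Phi(t).
\]
In this form we can set $\varphi=-i\tau$. On the cut we put $t=\nu\cos\vartheta$ and $\gamma=i\nu\sin\vartheta$, so that $dt/\gamma=i\,d\vartheta$. The result is
\begin{eqnarray}\label{F}
\mathcal F&=&\frac2\pi\int_0^{\pi/2}d\vartheta\,K(\tau)\tanh\frac\tau2,\qquad \sinh\frac\tau2=b\sin\vartheta,\nonumber\\
K(\tau)&=&2\sum_{n=1}^\infty\frac{n}{\gamma_n}\cos[\pi(n-\gamma_n)]\,\mathrm e^{-n\tau}\nonumber\\
&&+2\int_0^{\pi/2}d\vartheta\,\frac{\nu\cos\vartheta}{\sin(\pi\nu\cos\vartheta)}\cosh(\pi\nu\sin\vartheta)\cosh(\tau\nu\cos\vartheta).
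\end{eqnarray}
Thus $\mathcal F$ is real and even in $\nu$, and $\mathcal G$ is real and odd. Both are analytic for $|\nu|<1$, which establishes the convergence of their expansions in $Z\alpha$.

The lowest correction is elementary. We insert $c_n\approx1+(\nu^2/2)(n^{-2}+i\pi/n)$ into Eq.~(\ref{T01}) and use the identity $(1+\cos\theta)(P_n'-P_{n-1}')=n(P_n+P_{n-1})$, together with
\[
\sum_{n=1}^\infty(P_n+P_{n-1})=\frac1{\sin(\theta/2)}-1,\qquad\sum_{n=1}^\infty\frac{P_n+P_{n-1}}{n}=-2\ln\sin\frac\theta2.
\]
Since $\mathcal F\to1$ as $b\to0$, we get, to order $\nu^2$,
\begin{eqnarray}\label{F2}
&&\frac{\partial\mathcal F}{\partial b}=\nu^2\,\frac{\pi+2b\ln b}{1+b^2},\nonumber\\
&&\mathcal F=1+\nu^2\left[\pi\arctan b+\ln b\,\ln(1+b^2)+\tfrac12\mathrm{Li}_2(-b^2)\right],
\end{eqnarray}
where $\mathrm{Li}_2$ is the dilogarithm.

This result can be checked without partial waves. At $\mathcal E=0$ the second Born term is
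\[
-(4\pi\nu)^2\int\frac{d^3l}{(2\pi)^3}\frac{\bm\alpha\bm l+\beta}{d_0d_1d_2},
\]
where $d_0=\bm l^2+1$, $d_1=(\bm l-\bm p)^2+\delta^2$, $d_2=(\bm l-\bm p')^2+\delta^2$, and the screening constant $\delta$ tends to zero. Between the spinors the numerator is equivalent to $\beta[d_0/2-(d_1+d_2)/4+b^2]/(1+b^2)$. The integrals of $1/d_1d_2$, $1/d_0d_{1,2}$ and $1/d_0d_1d_2$ are, at $p=i$, equal to $1/16b$, $\ln(2/\delta)/8\pi$ and $\ln(2b/\delta)/16\pi b^2$, respectively \cite{Dalitz}. The screening cancels and leaves $T_1=-\pi\nu^2(\pi+2b\ln b)/[2b(1+b^2)]$, in agreement with Eq.~(\ref{F2}).

\section{Rate and polarization}
From now on $\mathcal F$ and $\mathcal G$ are taken at $b=1/\sqrt2$ and depend only on $Z\alpha$. According to Eq.~(\ref{M}), the pair is created in the pure spin state
\begin{equation}\label{state}
|\Psi\rangle=\frac{(\mathcal F+\mathcal G)\,|\!\uparrow\uparrow\rangle+(\mathcal F-\mathcal G)\,|\!\downarrow\downarrow\rangle}{\sqrt{2(\mathcal F^2+\mathcal G^2)}},
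\end{equation}
with the phases fixed by Eq.~(\ref{psi}). The arrow $\uparrow$ points along $\bm e_y$, opposite to the laser magnetic field at the instant of creation. The ratio $\mathcal R$ of the rate to its Born value and the polarization $\mathcal P$ of either particle along $\bm e_y$ are
\begin{equation}\label{RP}
\mathcal R=\mathcal F^2+\mathcal G^2,\qquad \mathcal P=\frac{2\mathcal F\mathcal G}{\mathcal F^2+\mathcal G^2}.
\end{equation}
The concurrence of the state (\ref{state}) is $\sqrt{1-\mathcal P^2}$. In the Born approximation the pair is maximally entangled, which explains why Eq.~(\ref{zetaB}) has no term of order $\chi^0$.

Expansion of Eq.~(\ref{S0}) about the point (\ref{center}) gives
\begin{eqnarray}\label{gauss}
2\chi S_0&=&2\sqrt3+\frac{\sqrt3}2\mathcal E^2+\sqrt3\,(k_y^2+k_y'^2)\nonumber\\
&&+\frac4{\sqrt3}\left[\left(\ell-\frac1{\sqrt2}-\frac{\mathcal E}4\right)^2+\left(|\ell'|-\frac1{\sqrt2}+\frac{\mathcal E}4\right)^2\right].
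\end{eqnarray}
Taking the five Gaussian integrals in Eq.~(\ref{rate}) and summing over $\lambda$, we obtain
\begin{equation}\label{total}
\dot W=\mathcal R\,\dot W_B,
\end{equation}
with $\dot W_B$ exactly as in Eq.~(\ref{WB}).

It remains to follow the particles through the wave. Since $\ell\approx1/\sqrt2<1$, their kinetic momentum $\pi_z=(1+\pi_\perp^2-\ell^2)/2\ell$ stays positive, and they do not return to the nucleus. The Coulomb field turns their spins only by an angle $\sim\nu\int dt/r^2\sim\nu\chi$. The Volkov spinor is proportional to $(\ell+\bm\alpha\bm\pi_\perp+\beta)w_\lambda$ with constant $w_\lambda$. Outside the wave its upper components are proportional to $[1+\ell+i\bm\sigma(\bm e_z\times\bm p_\perp)]v_\lambda$. The final rest-frame polarization is thus $\mathcal P\bm e_y$ rotated about $\bm e_z\times\bm p_\perp$ through the Melosh angle $2\arctan[p_\perp/(1+\ell)]$ \cite{Melosh}.

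Consider the circularly polarized wave $e\bm A=\xi(\bm e_1\cos\omega\phi+\mu\bm e_2\sin\omega\phi)$, with $\phi=t-z$ and $\bm e_1\times\bm e_2=\bm e_z$. Here $e\bm B=\mu\omega e\bm A$. A pair created at the phase $\phi$ has $\bm p_\perp\approx\pm e\bm A(\phi)$, where the upper sign refers to the electron and the lower one to the positron. Hence $\bm e_y=\pm\mu\bm p_\perp/p_\perp$, and the rotation angle is $\pi$ up to $O(1/\xi)$. We also have $k_y^2=(p_\perp-\xi)^2$ and $dk_y\to d\bm p_\perp/2\pi\xi$. We integrate over the unobserved particle and restore $m$. The rate for a particle with light-front momentum $\ell$ and spin along the unit vector $\bm\zeta$ is then
\begin{eqnarray}\label{main}
d\dot W&=&(\mathcal F^2+\mathcal G^2)\,\frac{3^{1/4}(Z\alpha)^2\chi^{3/2}}{48\sqrt7\,\pi^{5/2}m^2\xi}\,d\ell\,d\bm p_\perp\nonumber\\
&&\times\exp\left\{-\frac{\sqrt3}{\chi}\left[2+\frac87\left(\frac\ell m-\frac1{\sqrt2}\right)^2+\frac{(p_\perp-m\xi)^2}{m^2}\right]\right\}(1+\bm\zeta\bm\zeta_f),\nonumber\\
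\bm\zeta_f&=&\mp\mu\,\frac{2\mathcal F\mathcal G}{\mathcal F^2+\mathcal G^2}\,\frac{\bm p_\perp}{p_\perp}.
\end{eqnarray}
Equations (\ref{state}) and (\ref{main}), with $\mathcal F$ and $\mathcal G$ from Eqs.~(\ref{F}) and (\ref{M}), are our main result. Unlike the Born term (\ref{zetaB}), this polarization depends on $Z$, is independent of the field strength, and has opposite signs for an electron and a positron of the same momentum.

The factor $\mathcal R$ does not depend on $\chi$, so it multiplies the Born yield of any pulse in this regime. In a linearly polarized wave the rotation axis is parallel to $\bm B$, and both particles leave with $\bm\zeta_f=-\mathcal P\bm B/|\bm B|$. A pulse with one dominant half-cycle therefore gives polarized particles without any selection in momentum.

For $\mathcal F=1$ and $\mathcal G=0$, Eq.~(\ref{main}) reproduces the spin-independent distribution of Refs.~\cite{Kuchiev,DMM}. Our sign conventions can be tested against Eq.~(\ref{zetaB}). If the terms linear in the deviations from the point (\ref{center}) are kept, the spin structure of $M_1$ is
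\[
1-iq_y\sigma_x-(\kappa-\kappa')\sigma_y-\sqrt{3/2}\,q_y\sigma_z,
\]
where $q_y=k_y-k_y'$, and $\kappa$, $\kappa'$ refer to the two states at $x=0$. The contribution of $\kappa-\kappa'=-\chi\,\partial S_0/\partial\mathcal E$ vanishes on integration over $\mathcal E$ at fixed $\ell$ and $\ell'$. The polarization along $y$ is then $\sqrt6\,\langle q_y^2\rangle=\sqrt6\,k_y^2+\chi/\sqrt2$, which becomes Eq.~(\ref{zetaB}) after the rotation. The same matrix also gives a longitudinal Born component, $-\sqrt6\,k_y$ before the rotation. This component does not appear in Eq.~(\ref{zetaB}), and it averages to zero over $p_\perp$.

One restriction concerns the total rate. The bound levels at $\mathcal E\ge\gamma_1=\sqrt{1-(Z\alpha)^2}$ are not seen in any finite order in $Z\alpha$. They lie outside the peak (\ref{gauss}) and open the bound-free channel, whose rate is proportional to $\exp[-2s(-\gamma_1)/\chi]$ \cite{Remme25}. By Eq.~(\ref{s}), $s(-\gamma_1)>\sqrt3$ for $Z\alpha<0.76$. This channel, including a subsequent ionization, is therefore exponentially small compared with Eq.~(\ref{total}) for $Z\le104$.

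For light nuclei Eq.~(\ref{F2}) gives
\begin{eqnarray}
\mathcal P&=&\frac{\sqrt2\,\pi-\ln2}{\sqrt3}\,Z\alpha+O\big((Z\alpha)^3\big)\approx2.16\,Z\alpha,\nonumber\\
\mathcal R&=&1+4.31\,(Z\alpha)^2+O\big((Z\alpha)^4\big).
\end{eqnarray}
The Coulomb term exceeds the Born value $\chi/\sqrt2$ as soon as $Z\gtrsim45\chi$. For $Z\alpha=0.6$, which is close to the value for lead, the kernel in Eq.~(\ref{F}) is, on the required interval $0<\tau<\ln(2+\sqrt3)$,
\[
K\approx\coth(\tau/2)+1.729+0.215\,\tau^2+0.0046\,\tau^4+0.040\,\mathrm{Li}_2(\mathrm e^{-\tau})-0.018\,\mathrm e^{-\tau}.
\]
The first two terms can be integrated exactly, and the others by hand with a four-point midpoint rule. We find $\mathcal F\approx1.78$ and $\mathcal G\approx1.12$, so that
\begin{equation}
\mathcal R\approx4.4,\qquad\mathcal P\approx0.90.
\end{equation}
As an example, LHC lead ions with a Lorentz factor of $2900$ that collide with a circularly polarized wave of intensity $3\times10^{20}\;\text{W/cm}^2$ experience $\chi\approx0.15$. The Born formula (\ref{zetaB}) then predicts a polarization of about $0.1$, whereas the leading term found here is $0.9$.

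\section{Conclusion}
We have calculated the leading quasiclassical amplitude of $e^+e^-$ production by a nucleus in an undercritical laser field to all orders in $Z\alpha$. Multiple Coulomb exchange leaves the tunneling exponent unchanged, and its long-range effects on the two particles cancel. What remains is Mott scattering at the center of the mass gap, for which we have given a convergent integral representation. It fixes the rate and the complete spin state of the pair. For heavy nuclei the rate is several times the Born rate, and both particles are almost fully polarized, even in the limit $\chi\to0$ where the Born polarization disappears. The terms of higher order in $\chi$ at finite $Z\alpha$ have not been calculated here.

\end{document}
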